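\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Counting Difference Sets of Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The difference set of a finite set of integers $A$ is $A-A=\{a-a':a,a'\in A\}$. Green and Ruzsa showed that there are $2^{p/3+o(p)}$ distinct sumsets modulo a prime $p$. We solve the corresponding counting problem for difference sets of integers, with an asymptotic formula. The subsets of $\{0,1,\dots,n\}$ have $(C+O(2^{-cn}))2^{n/2}$ distinct difference sets, where $c>0$ is absolute and $C>0$ depends only on the parity of $n$.

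We also describe the sets that produce a typical difference set. Up to reflection and a bounded perturbation, such a set consists of $0$ together with either a subset of $[n/2,n]$ or a set of odd numbers. The proofs combine estimates for independent sets in graphs with an analysis of the missing differences near $n/2$ and near $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite set of integers $A$ determines a set of distances
\begin{equation}
D(A)\ :=\ \{a-a' : a,a'\in A,\ a>a'\},
\end{equation}
which carries the same information as $A-A$. Most sets of positive integers are not of this form. How many subsets of $\{1,\dots,n\}$ are, and what does a typical one look like?

Similar questions have been studied for sums. Green and Ruzsa \cite{GR} proved that $\ZZ/p\ZZ$ has $2^{p/3+o(p)}$ subsets of the form $A+A$. Alon, Granville and Ubis \cite{AGU} counted the sets $A+B$ in the same group, and Alon and Zamir \cite{AZ} found an asymptotic formula in $\mathbb F_2^n$, where sums and differences coincide. For difference sets of integers the first values are tabulated in \cite{OEIS}, but we know of no earlier determination of their growth. We prove an asymptotic formula with an exponentially small relative error. In shape it resembles the Cameron--Erd\H{o}s conjecture on sum-free sets, proved by Green \cite{Gr} and Sapozhenko \cite{Sa}.

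Choosing a difference set uniformly is very different from choosing $A$ uniformly. In the second model $D(A)$ is almost full, and its few missing elements are governed by the two ends of $A$; see \cite{MO,Zh,HMP}. Such sets contribute a negligible part of our count.

The main difficulty is that the map $A\mapsto D(A)$ is far from injective. We therefore encode $D(A)$ in two ways, by $A$ and by the set of missing differences, and use whichever is cheaper. These two sets together form an independent set in a bipartite graph, which prevents both encodings from being expensive. We use this observation once on the whole interval and once on a short window around $n/2$.

The rest of this introduction states our results. In \S\ref{sec:graph} we collect the tools. In \S\ref{sec:coarse} we determine the structure of $A$ up to an error that is a small multiple of $n$, and in \S\ref{sec:decay} we reduce this error and prove Theorem \ref{thm:structure}. In \S\ref{sec:formula} we prove Theorem \ref{thm:main} and Corollary \ref{cor:real}. Some open questions are listed in \S\ref{sec:future}.

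\begin{rek}\label{rek:cycles}
Join a new vertex to the vertices $a\in A$ of the path $0,1,\dots,n-2$. The cycle lengths of the resulting $n$-vertex graph form the set $D(A)+2$. Graphs of this kind give Faudree's lower bound, of order $2^{n/2}$, for the number $f(n)$ of sets of cycle lengths of $n$-vertex graphs (see \cite{Ve}). Erd\H{o}s and Faudree conjectured that $f(n)/2^{n/2}\to\infty$ \cite{Bl}. Theorem \ref{thm:main} shows that these graphs cannot prove the conjecture. It does not decide the conjecture itself.
\end{rek}

\subsection{Notation and Theorems}

All intervals are intervals of integers. Let $\cA_n$ be the family of subsets of $[0,n]$ that contain $0$ and $n$, and put
\begin{equation}
\cD_n\ :=\ \{D(A):A\in\cA_n\}.
\end{equation}
We call $A\in\cA_n$ a \emph{realization} of $D(A)$. The reflection $n-A$ is then also a realization. Since $A-A$ determines the diameter of $A$, the number of distinct sets $A-A$ with $\emptyset\ne A\subseteq[0,n]$ is $\Delta(n):=\sum_{m=0}^n|\cD_m|$. The letter $c$ denotes a small positive constant, not always the same one. Unless we say otherwise, $c$ and all implied constants are absolute.

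\begin{thm}\label{thm:main}
There are constants $\kappa_0,\kappa_1>0$ such that, for $i\in\{0,1\}$ and $n\equiv i\pmod 2$,
\begin{equation}\label{eq:main}
|\cD_n|\ =\ \left(\kappa_i+O(2^{-cn})\right)2^{n/2}.
\end{equation}
Consequently $\Delta(n)=\left(2\kappa_i+\sqrt2\,\kappa_{1-i}+O(2^{-cn})\right)2^{n/2}$.
\end{thm}

Two examples show where $2^{n/2}$ comes from:
\begin{align*}
D(\{0,7,8,10,12\})&\ =\ \{1,2,3,4,5\}\cup\{7,8,10,12\},\\
D(\{0,1,5,7,13\})&\ =\ \{2,4,6,8,12\}\cup\{1,5,7,13\}.
\end{align*}
In both, the distances from $0$ reproduce the rest of the set, and the other distances stay out of the way because they are small or because they are even. The lower bound in \cite{GR} uses a single outlying point in the same manner.

For $t\ge0$, we say that $A\in\cA_n$ has
\begin{itemize}
\item \emph{interval type with defect $t$} if every nonzero element of $A$ is at least $n/2-t$;
\item \emph{parity type with defect $t$} if some $x\in A$ with $x\le t$, called the \emph{root}, differs in parity from every other element of $A$.
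\end{itemize}
We call $A$ \emph{$t$-standard} if $A$ or $n-A$ has one of these two types with defect $t$.

\begin{thm}\label{thm:structure}
For $0\le t\le n$, the number of $D\in\cD_n$ that have a realization which is not $t$-standard is $O(2^{n/2-ct})$.
\end{thm}

By Theorem \ref{thm:main}, the average number of realizations has order $2^{n/2}$. The typical number is bounded.

\begin{cor}\label{cor:real}
For $s\ge1$, the proportion of $D\in\cD_n$ with more than $s$ realizations is $O(s^{-c})$.
\end{cor}

\subsection{The Two Constants}\label{subsec:constants}

The constants in Theorem \ref{thm:main} can be written in terms of infinite random sets. Let $R\subseteq\{0,1,2,\dots\}$ contain $0$, let $\Lambda\subseteq\{1,2,\dots\}$, and let all other memberships be decided by independent fair coins. Write $\Lambda_N:=N+\Lambda$. For $N\ge0$ and odd $x\ge1$, define the random variables
\begin{align}
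\nu_N&\ :=\ \#\bigl\{(N-L)\cup\bigl((L\cup\Lambda_N)+R\bigr)\ :\ L\subseteq[0,N]\bigr\},\label{eq:nu}\\
\mu_x&\ :=\ \#\bigl\{\bigl(\{|2l-x|:l\in L\},\ (L\cup\Lambda_x)+R\bigr)\ :\ 0\in L\subseteq[0,x]\bigr\},\label{eq:mu}
\end{align}
and set $\alpha_N:=2^{-N/2-1}\E[\nu_N]$ and $\beta_x:=2^{-x-1}\E[\mu_x]$. We will show that
\begin{equation}\label{eq:kappa}
\kappa_0\ =\ \lim_{t\to\infty}\alpha_{2t}+\sum_{x\text{ odd}}\beta_x,\qquad
\kappa_1\ =\ \lim_{t\to\infty}\alpha_{2t-1}+\frac1{\sqrt2},
\end{equation}
and that the limits and the series converge exponentially fast. In each formula the first term comes from sets of interval type and the second from sets of parity type.

\section{Graph-Theoretic Tools}\label{sec:graph}

We use two standard inequalities. First, $\sum_{j\le\delta N}\binom Nj\le2^{H(\delta)N}$ for $0<\delta\le1/2$, where $H$ is the binary entropy function. The second is McDiarmid's inequality \cite{Mc}. If $f$ is a function of $m$ independent bits, and changing one bit changes $f$ by at most $\lambda$, then for $s>0$ each of the events $f\ge\E[f]+s$ and $f\le\E[f]-s$ has probability at most $\exp(-2s^2/(m\lambda^2))$.

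A missing difference is an independence condition in a graph. For example, a set $S\subseteq[0,7]$ has $3\notin D(S)$ exactly when it is independent in the union of the paths $0$--$3$--$6$, $1$--$4$--$7$ and $2$--$5$. This is the analogue for differences of the condition graphs of Lazarev, Miller and O'Bryant \cite{LMO}. It gives the following estimate, of a kind that goes back to \cite{MO}.

\begin{lem}\label{lem:miss}
Let $S$ be a random subset of an interval of $\ell$ integers, in which some elements are prescribed to be present and the others are present independently with probability $1/2$. For integers $0\le e\le\ell$,
\begin{equation}
\pp\bigl([1,e]\not\subseteq D(S)\bigr)\ \le\ 8\,(3/4)^{(\ell-e)/2}.
\end{equation}
\end{lem}

\begin{proof}
Fix $d\in[1,e]$ and join the pairs at distance $d$. The graph is a disjoint union of paths with $\ell-d$ edges in all, so it has a matching with at least $(\ell-d)/2$ edges. Each matching edge lies inside $S$ with probability at least $1/4$, independently of the others. Hence $\pp(d\notin D(S))\le(3/4)^{(\ell-d)/2}$, and we sum over $d$.
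\end{proof}

When many differences are missing, we use instead a simple case of the graph container method of Kleitman and Winston \cite{KW} and Sapozhenko (see \cite{Sa}). The graph joins $l\in I$ to $z\in J$ when $z-l\in X$.

\begin{lem}\label{lem:container}
For every $\eps\in(0,1)$ there is an integer $k=k(\eps)$ with the following property. Let $I$ and $J$ be sets of at most $N$ integers each, and let $X$ be a set of $k$ integers. There is a family of at most $2^{\eps N}$ pairs $(P,Q)$, with $P\subseteq I$ and $Q\subseteq J$, such that:
\begin{enumerate}
\item if $L\subseteq I$ and $Z\subseteq J$ satisfy $(L+X)\cap Z=\emptyset$, then $L\subseteq P$ and $Z\subseteq Q$ for some pair in the family;
\item every pair in the family satisfies $|(P+x)\cap Q|\le\eps N$ for some $x\in X$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $k\ge2/\eps$ with $H(1/(\eps k))\le\eps$. For $F\subseteq I$ put
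\[
Q_F\ :=\ J\setminus(F+X),\qquad P_F\ :=\ \{p\in I:|(p+X)\cap Q_F|\le\eps k\}.
\]
The family consists of the pairs $(P_F,Q_F)$ with $|F|\le N/(\eps k)$, so it has the required size. Since $\sum_{x\in X}|(P_F+x)\cap Q_F|\le\eps kN$, property (2) holds.

For (1), start from $F=\emptyset$, and as long as $L\setminus P_F$ is nonempty add one of its elements to $F$. Each step removes more than $\eps k$ elements from $Q_F$, so there are at most $N/(\eps k)$ steps. At the end $L\subseteq P_F$, and $Z\subseteq Q_F$ because $F\subseteq L$.
\end{proof}

We also need a well-known observation of Freiman.

\begin{lem}\label{lem:subgroup}
If a nonempty subset $\Gamma$ of a finite abelian group satisfies $|\Gamma-\Gamma|<\frac32|\Gamma|$, then $\Gamma-\Gamma$ is a subgroup.
\end{lem}

\begin{proof}
For $g,g'\in\Gamma$, the sets $\Gamma-g$ and $\Gamma-g'$ lie in $\Gamma-\Gamma$, so they share more than $|\Gamma|/2$ elements. Thus $|\Gamma\cap(\Gamma+v)|>|\Gamma|/2$ for every $v\in\Gamma-\Gamma$. If $v,v'\in\Gamma-\Gamma$, then $\Gamma+v$ and $\Gamma+v'$ therefore meet, and so $v-v'\in\Gamma-\Gamma$.
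\end{proof}

\section{Coarse Structure of Realizations}\label{sec:coarse}

We first prove Theorem \ref{thm:structure} when $t$ is a fixed multiple of $n$.

\begin{prop}\label{prop:coarse}
For every $\gamma>0$ there is $\eps>0$ such that only $O_\gamma(2^{(1/2-\eps)n})$ sets $D\in\cD_n$ have a realization which is not $\gamma n$-standard.
\end{prop}

The idea is as follows. We place $A$ and its set of missing differences in two containers of total size about $n$. Unless each container has size about $n/2$ and each set resembles a random half of its container, one of the two encodings is cheap. Now two translates of a random half cover three quarters of their common range, which leaves too little room for the missing differences. This forces strong structure on the containers.

\begin{proof}
Let $\theta>0$ be sufficiently small in terms of $\gamma$, and put $\eta:=\theta^2/25$, $\eps:=\eta^2/4000$ and $k:=k(\eps)$. We assume that $n$ is large in terms of $\theta$. Write $Z=Z(A):=[1,n]\setminus D(A)$, and note that each of $A$ and $Z$ determines $D(A)$. We discard $O_\gamma(2^{(1/2-\eps)n})$ members of $\cD_n$, beginning with those that have a realization with fewer than $k$ elements.

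\medskip\noindent\emph{Step 1: containers.}
Let $X$ consist of the $k$ largest elements of $A$. Apply Lemma \ref{lem:container} with $N=n$, $I=[1-\min X,0]$, $J=[1,n]$ and $L=-(A\setminus X)$. As $L+X\subseteq D(A)$, we obtain a pair $(P_0,Q)$ with $L\subseteq P_0$ and $Z\subseteq Q$. For every $x\in X$ we have $P_0+x\subseteq[1,n]$, so $|P_0|+|Q|\le(1+\eps)n$.

Put $P:=X\cup(-P_0)$. Letting $X$ vary, we get a family $\cC$ of at most $(n+1)^k2^{\eps n}\le2^{2\eps n}$ pairs such that every $A\in\cA_n$ with $|A|\ge k$ satisfies
\begin{equation}\label{eq:contained}
A\subseteq P\subseteq[0,n],\qquad Z\subseteq Q\subseteq[1,n],\qquad |P|+|Q|\le(1+2\eps)n
\end{equation}
for some $(P,Q)\in\cC$. A single pair accounts for at most $2^{\min(|P|,|Q|)}$ sets $D(A)$. So the pairs with $\min(|P|,|Q|)<(\frac12-3\eps)n$ account for at most $2^{(1/2-\eps)n}$ sets, which we discard. The other pairs satisfy
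\begin{equation}\label{eq:balanced}
(\tfrac12-3\eps)n\ \le\ |P|,|Q|\ \le\ (\tfrac12+5\eps)n.
\end{equation}

\medskip\noindent\emph{Step 2: typical subsets.}
Fix such a pair. For $a\in[0,n]$ and a sign $\sigma$, let
\begin{equation}
S_a^\sigma\ :=\ \{z\in Q:a+\sigma z\in P\}.
\end{equation}
Call $a\in P$ \emph{heavy} if $|S_a^+|+|S_a^-|>\theta n$. A \emph{large overlap} is a set $S=S_a^\sigma\cap S_{a'}^{\sigma'}$ with $(a,\sigma)\ne(a',\sigma')$ and $|S|\ge\eta n$. These notions depend only on $(P,Q)$. Consider the following conditions.
\begin{enumerate}
\item[(a)] If $P$ has at least $\theta n$ heavy elements, then $A$ contains at least a third of them.
\item[(b)] For every large overlap $S=S_a^\sigma\cap S_{a'}^{\sigma'}$, at most $|S|/3$ elements $z\in S$ satisfy both $a+\sigma z\notin A$ and $a'+\sigma'z\notin A$.
\item[(c)] We have $|Z|\le\frac23|Q|$, and $|Z\cap S|>|S|/3$ for every large overlap $S$.
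\end{enumerate}

For a uniformly random subset of $P$, the count in (b) has mean at most $|S|/4+1$, since $a+\sigma z=a'+\sigma'z$ for at most one $z$. Changing one bit changes the count by at most $2$. By McDiarmid's inequality with $s=\eta n/13$, it exceeds $|S|/3$ with probability at most $\exp(-\eta^2n/338)\le e^{-10\eps n}$. Similarly, each requirement in (a) and (c) fails for a uniformly random subset of $P$ or $Q$ with probability at most $e^{-\eta n/18}\le e^{-10\eps n}$.

Summing over $\cC$, the subsets of $P$ that violate (a) or (b) and the subsets of $Q$ that violate (c) number
\[
O\bigl(n^2\,2^{2\eps n}\,2^{(1/2+5\eps)n}e^{-10\eps n}\bigr)\ =\ O_\gamma(2^{(1/2-\eps)n}).
\]
We discard the members of $\cD_n$ that they determine.

From now on $A$ is any realization of a set that has not been discarded. Thus \eqref{eq:contained}, \eqref{eq:balanced} and (a)--(c) hold for some $(P,Q)$. If $a\in A$ and $z\in Z$, then $a\pm z\notin A$. Comparing (b) with (c) gives
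\begin{equation}\label{eq:overlap}
|S_a^\sigma\cap S_{a'}^{\sigma'}|\ <\ \eta n\qquad\text{whenever }a,a'\in A\text{ and }(a,\sigma)\ne(a',\sigma').
\end{equation}

Suppose that $A$ had $j:=\lceil4/\theta\rceil\le5/\theta$ heavy elements. Each would give a set $S_a^\sigma$ of size greater than $\theta n/2$. By \eqref{eq:overlap} the union of these sets would have at least $j\theta n/2-j^2\eta n/2>n$ elements, which is impossible. By (a), it follows that $P$ has fewer than $\theta n$ heavy elements.

\medskip\noindent\emph{Step 3: the shape of the containers.}
Write $V\approx V'$ if the symmetric difference of $V$ and $V'$ has size $O(\theta n)$, with an absolute implied constant. Let $G$ be the set of elements of $P$ that are not heavy, and put
\[
g_0:=\min G,\quad g_1:=\max G,\quad m:=g_1-g_0,\quad G':=G-g_0,\quad W:=[1,n]\setminus Q.
\]
Then $G\approx P$, and both $G$ and $W$ have size $n/2+O(\theta n)$. For each $g\in G'$, all but at most $\theta n$ of the other elements $p\in G'$ satisfy $|p-g|\in W$. Taking $g=0$ and $g=m$, and comparing sizes, we find
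\begin{equation}\label{eq:W}
W\ \approx\ G'\ \approx\ m-G'.
\end{equation}

Let $\Gamma$ be the image of $G'$ in $\ZZ/m\ZZ$, so $|\Gamma|=|G|-1$, and fix $g\in G'$. By \eqref{eq:W}, with $O(\theta n)$ exceptions, an element $p\in G'$ satisfies $p-g\in G'$ if $p>g$, and $p-g+m\in G'$ if $p<g$. Hence $\Gamma-g\approx\Gamma$. It follows that $\Gamma+v\approx\Gamma$ for every $v\in\Gamma-\Gamma$, so each such $v$ has at least $|\Gamma|-O(\theta n)$ representations as a difference. Therefore
\[
|\Gamma-\Gamma|\ \le\ \frac{|\Gamma|^2}{|\Gamma|-O(\theta n)}\ =\ |\Gamma|+O(\theta n).
\]
By Lemma \ref{lem:subgroup}, $\Gamma-\Gamma$ is a subgroup, and it contains $\Gamma$ because $0\in\Gamma$. Its order is $n/2+O(\theta n)>m/3$, so its index is $1$ or $2$.

\medskip\noindent\emph{Step 4: index one.}
Here $m=n/2+O(\theta n)$, $P\approx[g_0,g_1]$ and $Q\approx[n/2,n]$. Both $g_0$ and $n-g_1$ are at most $n-m$, so
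\[
S_0^+\ \approx\ [n/2,g_1],\qquad S_n^-\ \approx\ [n/2,n-g_0].
\]
Since $0,n\in A$, \eqref{eq:overlap} gives $\min(g_1,n-g_0)\le n/2+O(\theta n)$. Reflecting both $A$ and $P$ preserves \eqref{eq:overlap}, so we may assume that $P\approx[n/2,n]$. For a nonzero $a\in A$ we then have $S_0^+\cap S_a^+\approx[n/2,n-a]$, and \eqref{eq:overlap} gives $a\ge n/2-O(\theta n)$. Thus $A$ has interval type with defect $O(\theta n)$.

\medskip\noindent\emph{Step 5: index two.}
Here $m=n-O(\theta n)$ is even and $G'$ consists of even numbers. Up to $O(\theta n)$ elements, $P$ is therefore the parity class of $g_0$ in $[0,n]$, and $Q$ is the set of odd numbers in $[1,n]$. Some $x\in A$ has parity opposite to $g_0$, since otherwise $Z$ would contain all odd numbers in $[1,n]$, contrary to (c). For any such $x$,
\[
S_x^+\ \approx\ \{z\in[1,n-x]:z\text{ odd}\},\qquad S_x^-\ \approx\ \{z\in[1,x]:z\text{ odd}\}.
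\]
One of these sets contains all but $O(\theta n)$ of the odd numbers up to $n/2$, so \eqref{eq:overlap} shows that $x$ is unique. Applied to $S_x^+\cap S_x^-$, it also shows that $\min(x,n-x)=O(\theta n)$. Thus $A$ or $n-A$ has parity type with defect $O(\theta n)$.

In both cases $A$ is $\gamma n$-standard, provided $\theta$ is small enough.
\end{proof}

\section{Exponential Decay in the Defect}\label{sec:decay}

We now show that, within each type, few difference sets come from realizations that need a large defect.

\subsection{Sets of interval type}

If the least nonzero element of $A$ is $(n-h)/2$, there are about $2^{n/2+h/2}$ choices for $A$. This grows with $h$, whereas the number of difference sets decays.

\begin{prop}\label{prop:interval}
For $1\le h\le n/20$, the sets $A\in\cA_n$ whose least nonzero element is $(n-h)/2$ produce $O(2^{n/2-ch})$ distinct sets $D(A)$.
\end{prop}

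The saving comes from the differences near $n/2$. These are counted by the following lemma, which does not involve $n$.

\begin{lem}\label{lem:window}
Let $N=5h$. There are $O(2^{(3/2-c)N})$ pairs $(R,U)$ of subsets of $[0,N]$ such that
\begin{equation}\label{eq:U}
U\ =\ \bigl((N-L)\cup(L+R)\bigr)\cap[0,N]
\end{equation}
for some $L\subseteq[0,N]$ with $\min L=2h$.
\end{lem}

\begin{proof}
We may assume that $N$ is large. Call $R$ \emph{regular} if
\begin{enumerate}
\item[(i)] $|R\cap[0,N/10)|\ge N/25$, and
\item[(ii)] for every $F\subseteq[0,N]$ with $|F|=11$, at most $N/1000$ elements of $[\max F,N]$ lie outside $F+R$.
\end{enumerate}
For uniformly random $R$, the count in (i) has mean at least $N/20$. The count in (ii) has mean at most $2^{-11}(N+1)$ and changes by at most $11$ when one bit changes. By McDiarmid's inequality and a union bound over $F$, there is $c_0\in(0,1)$ such that only $O(2^{(1-c_0)N})$ sets $R$ are irregular.

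\medskip\noindent\emph{Regular sets.}
Fix a regular $R$. The sets $L$ with fewer than $11$ elements give $O(N^{11})$ sets $U$. For any other $L$, let $F$ consist of its $11$ smallest elements and put $s:=\max F$. By (ii), $U$ misses at most $N/1000$ elements of $[s,N]$. As $H(0.001)<0.012$, for given $F$ there are $O(2^{0.012N})$ possibilities for $U\cap[s,N]$.

Below $s$, the set $U$ agrees with
\[
(F+R)\ \cup\ (N-F)\ \cup\ \bigl(N-(L\setminus F)\bigr).
\]
The elements of the third set are less than $N-s$, so those below $s$ are less than $N/2$. Moreover $2h+R\subseteq F+R$. Thus $U\cap[0,s)$ is determined by $F$, $R$ and a subset of $[0,N/2)\setminus(2h+R)$. Since $2h=2N/5$, condition (i) shows that this last set has at most $0.46N+1$ elements. Altogether the regular sets contribute $O(N^{11}2^{N}2^{0.472N})$ pairs.

\medskip\noindent\emph{Irregular sets.}
Let $\eps:=c_0/8$ and $k:=k(\eps)$. The sets $R$ with fewer than $k$ elements contribute $O(N^k2^N)$ pairs. Fix any other $R$, let $X$ consist of its $k$ smallest elements, and put $\rho:=\max X$. The set $Z:=[0,N]\setminus U$ is disjoint from $L+X$, so we may apply Lemma \ref{lem:container} with $I=J=[0,N]$. For $x\in X$, both $P+x$ and $Q$ lie in $[0,N+\rho]$. Every pair in the family therefore satisfies
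\[
|P|+|Q|\ \le\ (1+\eps)(N+1)+\rho.
\]
Given $R$, each of $L$ and $Z$ determines $U$. Hence there are $O(2^{N/2+\rho/2+2\eps N})$ possibilities for $U$.

The number of irregular $R$ with a given $\rho$ is both $O(N^k2^{N-\rho})$ and $O(2^{(1-c_0)N})$. Taking the geometric mean, it is $O(N^k2^{N-\rho/2-c_0N/2})$. Summing over $\rho$, these sets contribute $O(N^{k+1}2^{(3/2-c_0/4)N})$ pairs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:interval}]
Put $b:=(n-h)/2$, $w:=b-2h$ and $N:=n-2w=5h$. Then $N<w$. By Lemma \ref{lem:miss} on the interval $[b,n]$, the number of sets $A$ in question with $[1,w]\not\subseteq D(A)$ is
\[
O\bigl(2^{n-b}(3/4)^{3h/2}\bigr)\ =\ O\bigl(2^{n/2}(27/32)^{h/2}\bigr).
\]
So we may assume that $[1,w]\subseteq D(A)$. Define
\[
Y:=A\cap[n-w+1,n],\qquad L:=(A-w)\cap[0,N],\qquad R:=(n-A)\cap[0,N],
\]
and let $U:=\{u\in[0,N]:n-w-u\in D(A)\}$. Differences between nonzero elements of $A$ are at most $n-b$, so $D(A)\cap[n-w+1,n]=Y$. Thus $Y$ and $U$ determine $D(A)$.

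Suppose that $u\in[0,N]$ and $n-w-u=a'-a$ with $a,a'\in A$. If $a=0$, then $u=N-(a'-w)\in N-L$. Otherwise $u=(a-w)+(n-a')$ with both summands nonnegative, so $u\in L+R$. The converse implications are immediate. Hence \eqref{eq:U} holds, and $\min L=2h$.

For each $R$ there are at most $2^{w-N-1}=2^{n/2-3N/2-1}$ choices of $Y$. The result now follows from Lemma \ref{lem:window}.
\end{proof}

\subsection{Sets of parity type}

A root at $x$ makes the odd differences stop at $n-x$, which costs a factor of about $2^{x/2}$. We show that the even differences do not make up for this.

\begin{prop}\label{prop:parity}
For $0\le x\le n/20$, the sets $A\in\cA_n$ of parity type with root $x$ produce $O(2^{n/2-cx})$ distinct sets $D(A)$.
\end{prop}

\begin{proof}
The case $x=0$ is trivial. If $x>0$, then $x$ is odd, $n=2m$ is even, and $A=\{x\}\cup\{2b:b\in B\}$ with $B\in\cA_m$. Thus
\begin{equation}\label{eq:parity}
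D(A)\ =\ \{|2b-x|:b\in B\}\ \cup\ \{2d:d\in D(B)\}.
\end{equation}
Let $j:=\lceil x/100\rceil$. Since $H(0.01)<0.1$, the interval $[0,x]$ has $O(2^{x/10})$ subsets with at most $j$ elements. So only $O(2^{m-9x/10})$ sets $B$ have $|B\cap[0,x]|<j$, and we ignore them.

For the other sets, let $F$ consist of the $j$ smallest elements of $B$, let $s:=\max F\le x$, and let $R:=(m-B)\cap[0,x]$. Choose $B$ uniformly from $\cA_m$. By Lemma \ref{lem:miss}, the probability that $[1,m-x]\not\subseteq D(B)$ is $O((3/4)^{x/2})$. For $u\in[s,x]$, the difference $m-u$ can be missing only if $R$ avoids the $j$ elements of $u-F$. As $R$ is independent of $B\cap[0,x]$, this has conditional probability at most $2^{-j}$. After ignoring a further $O(2^{m-cx})$ sets $B$, we may therefore assume that $[1,m-s]\subseteq D(B)$.

For $0\le u<s$ we have $m-u\in D(B)$ if and only if $u\in F+R$. So $F$ and $R$ determine $D(B)$. By \eqref{eq:parity}, the odd elements of $D(A)$ that exceed $x$ determine $B\cap[x+1,m]$, and hence $R$. Thus $D(A)$ is determined by $F$ and by its own odd elements, which lie in $[1,n-x]$. This leaves $O(2^{x/10}2^{(n-x)/2})$ possibilities.
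\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Apply Proposition \ref{prop:coarse} with $\gamma=1/40$. Since $t\le n$, its exceptional sets number $O(2^{n/2-ct})$. Let $D$ be any other set with a realization that is not $t$-standard. After a reflection, that realization falls under Proposition \ref{prop:interval} with some $h>2t$, or under Proposition \ref{prop:parity} with some $x>t$. Summing over $h$ and $x$ gives the theorem.
\end{proof}

\section{The Asymptotic Formula}\label{sec:formula}

It remains to count the difference sets of standard sets. As in \cite{MO,Zh}, we use the fact that the ends of a random set decide which differences are missing.

Throughout this section $n$ is large, $t$ is an integer with $1\le t\le n/100$, and $M:=\lfloor n/5\rfloor$. Let $\cI_t$ consist of the members of $\cD_n$ that have a realization of interval type with defect $t$. Let $\cP_x$ consist of those that have a realization of parity type with root $x$. The letters $R$ and $\Lambda_N$ again denote the random sets of \S\ref{subsec:constants}. For $u>N$ there are $u-N$ independent ways for $u$ to lie in $\Lambda_N+R$, each of probability at least $1/4$. Hence, for $N<M$,
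\begin{equation}\label{eq:infinite}
\pp\bigl([M,\infty)\not\subseteq\Lambda_N+R\bigr)\ \le\ 4\,(3/4)^{M-N}.
\end{equation}

\begin{lem}\label{lem:countI}
Let $N=2t$ if $n$ is even and $N=2t-1$ if $n$ is odd. Then
\[
|\cI_t|\ =\ \bigl(\alpha_N+O(2^{-n/40})\bigr)2^{n/2}.
\]
\end{lem}

\begin{proof}
Put $w:=(n-N)/2=\lceil n/2\rceil-t$. The sets of interval type with defect $t$ are
\begin{equation}\label{eq:paramI}
A\ =\ \{0\}\cup(w+L)\cup Y,\qquad L\subseteq[0,N],\quad n\in Y\subseteq[n-w+1,n].
\end{equation}
Here $Y=D(A)\cap[n-w+1,n]$. Thus $|\cI_t|=2^{w-1}\E[\nu(Y)]$, where $Y$ is uniformly random and $\nu(Y)$ is the number of distinct sets $D(A)$ obtained as $L$ varies.

As in the proof of Proposition \ref{prop:interval}, for $0\le u<M$ we have $n-w-u\in D(A)$ if and only if $u$ lies in
\begin{equation}\label{eq:finite}
(N-L)\cup\bigl((L\cup(Y-w))+(n-Y)\bigr).
\end{equation}
Since $M\le w$ and $w+2M\le n$, the restrictions of $Y-w$ and $n-Y$ to $[0,M)$ depend on disjoint parts of $Y$. They have the same joint distribution as the restrictions of $\Lambda_N$ and $R$, and we couple the two models so that these restrictions agree.

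Suppose that $[1,n-w-M]\subseteq D(Y)$ and $[M,\infty)\subseteq\Lambda_N+R$. Then $\nu(Y)$ and $\nu_N$ both equal the number of distinct restrictions of \eqref{eq:finite} to $[0,M)$. By Lemma \ref{lem:miss} and \eqref{eq:infinite}, the supposition fails with probability $O((3/4)^{(M-N)/2})$. Both counts are always at most $2^{N+1}$, so
\[
2^{-n/2}|\cI_t|\ =\ \alpha_N+O\bigl(2^{N/2}(3/4)^{(M-N)/2}\bigr).
\]
As $N\le n/50$, the error is $O(2^{-n/40})$.
\end{proof}

\begin{lem}\label{lem:countP}
The families $\cP_x$ with $0\le x\le n/100$ are pairwise disjoint. If $n$ is odd, then $|\cP_0|=2^{(n-1)/2}$ and the others are empty. If $n$ is even, then $\cP_x$ is empty for even $x$, and $|\cP_x|=(\beta_x+O(2^{-n/40}))2^{n/2}$ for odd $x$.
\end{lem}

\begin{proof}
The largest odd element of any member of $\cP_x$ is $n-x$, which gives disjointness. The assertions about empty families follow from $0,n\in A$. If $n$ is odd and $x=0$, then $A\setminus\{0\}$ is the set of odd elements of $D(A)$, and it can be any set of odd numbers in $[1,n]$ that contains $n$.

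Now let $n=2m$ and let $x$ be odd. In \eqref{eq:parity} write
\begin{equation}\label{eq:paramP}
B\ =\ L\cup Y,\qquad 0\in L\subseteq[0,x],\quad m\in Y\subseteq[x+1,m].
\end{equation}
The set $D(A)$ determines $Y$. Given $Y$, it carries the same information as the pair $(\{|2l-x|:l\in L\},D(B))$. So $|\cP_x|=2^{m-x-1}\E[\mu(Y)]$, where $\mu(Y)$ counts these pairs as $L$ varies.

For $0\le u<M$ we have $m-u\in D(B)$ if and only if $u\in(L\cup Y)+(m-Y)$. Since $2M\le m$, we can couple $(Y,m-Y)$ with $(\Lambda_x,R)$ so that they agree on $[0,M)$. Then $\mu(Y)=\mu_x$ whenever $[1,m-M]\subseteq D(Y)$ and $[M,\infty)\subseteq\Lambda_x+R$. By Lemma \ref{lem:miss} and \eqref{eq:infinite}, this fails with probability $O((3/4)^{(M-x)/2})=O(2^{-n/40})$. Both counts are at most $2^x$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\cI_t\subseteq\cI_{t+1}$, and $\cI_{t+1}\setminus\cI_t$ is covered by Proposition \ref{prop:interval} with $h=N+2$. Fix $t$ and let $n\to\infty$ through either parity class. Lemma \ref{lem:countI} gives
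\[
0\ \le\ \alpha_{N+2}-\alpha_N\ =\ O(2^{-cN})\qquad(N\ge1).
\]
In the same way, Lemma \ref{lem:countP} and Proposition \ref{prop:parity} give $\beta_x=O(2^{-cx})$. So the limits and the series in \eqref{eq:kappa} converge exponentially fast. The constants they define are positive, since $\kappa_0\ge\beta_1\ge1/4$ and $\kappa_1\ge1/\sqrt2$.

Now take $t=\lfloor n/100\rfloor$ and let $\cP:=\bigcup_{x\le t}\cP_x$. By Theorem \ref{thm:structure},
\[
|\cD_n|\ =\ |\cI_t|+|\cP|-|\cI_t\cap\cP|+O(2^{n/2-cn}).
\]
To bound the intersection, apply Lemma \ref{lem:miss} to the parity class that contains $A\setminus\{x\}$, rescaled to an interval. It shows that all but $O(n2^{n/2}(3/4)^{n/10})$ members of $\cP$ contain every even number in $[1,0.6n]$. If a member of $\cI_t$ has this property, then the set $Y$ in \eqref{eq:paramI} contains every even number in $(0.51n,0.6n]$. There are only $O(2^{w+N-0.045n})=O(2^{n/2-0.035n})$ such members.

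Thus $|\cI_t\cap\cP|=O(2^{n/2-cn})$, and Lemmas \ref{lem:countI} and \ref{lem:countP} give \eqref{eq:main} with the constants \eqref{eq:kappa}. The formula for $\Delta(n)$ follows by summing two geometric series.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:real}]
We may assume that $n$ is large and $2^{100}\le s\le2^n$. Put $t:=\lfloor(\log_2s)/100\rfloor$. By \eqref{eq:paramI}, a given $D$ has at most $2^{2t+1}$ realizations of interval type with defect $t$. By the proof of Lemma \ref{lem:countP}, it has at most $2^t$ of parity type with defect $t$. Including reflections, it has at most $2^{2t+3}\le s$ realizations that are $t$-standard. The corollary now follows from Theorems \ref{thm:main} and \ref{thm:structure}.
\end{proof}

\section{Questions and Future Research}\label{sec:future}

Our proofs give very small values of $c$, so the tail bounds for \eqref{eq:kappa} are of little numerical use. We have not computed $\kappa_0$ or $\kappa_1$.

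\begin{que}
What are the numerical values of $\kappa_0$ and $\kappa_1$, and are they different? What is the true exponential order of the error in \eqref{eq:main}?
\end{que}

Sumsets of integers behave differently. Let $B$ be a set of even numbers in $[0,n]$ with $0\in B$, and let $x\in[0,n]$ be odd. For $A=B\cup\{x\}$, the odd part of $A+A$ is $x+B$, which determines both $x$ and $B$. Moving the root now costs nothing, and there are $\gg n2^{n/2}$ distinct sumsets.

\begin{que}
What is the order of magnitude of the number of sets $A+A$ with $A\subseteq[0,n]$?
\end{que}

Finally, by Remark \ref{rek:cycles}, the $n$-vertex graphs obtained by adding one vertex to a path have exactly $\Delta(n-2)=\Theta(2^{n/2})$ sets of cycle lengths. A natural next test of the Erd\H{o}s--Faudree conjecture is to replace the path by an arbitrary tree.

\begin{thebibliography}{OEIS}

\bibitem[AGU]{AGU} N. Alon, A. Granville and A. Ubis, \emph{The number of sumsets in a finite field}, Bull. London Math. Soc. \textbf{42} (2010), 784--794.

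\bibitem[AZ]{AZ} N. Alon and O. Zamir, \emph{Sumsets in the hypercube}, SIAM J. Discrete Math. \textbf{39} (2025).

\bibitem[Bl]{Bl} T. F. Bloom, \emph{Erd\H{o}s Problem \#84}, \texttt{www.erdosproblems.com/84}.

\bibitem[Gr]{Gr} B. Green, \emph{The Cameron--Erd\H{o}s conjecture}, Bull. London Math. Soc. \textbf{36} (2004), 769--778.

\bibitem[GR]{GR} B. Green and I. Z. Ruzsa, \emph{Counting sumsets and sum-free sets modulo a prime}, Studia Sci. Math. Hungar. \textbf{41} (2004), 285--293.

\bibitem[HMP]{HMP} S. Harvey-Arnold, S. J. Miller and F. Peng, \emph{Distribution of missing differences in diffsets}, arXiv:2001.08931.

\bibitem[KW]{KW} D. J. Kleitman and K. J. Winston, \emph{On the number of graphs without 4-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

\bibitem[LMO]{LMO} O. Lazarev, S. J. Miller and K. O'Bryant, \emph{Distribution of missing sums in sumsets}, Exp. Math. \textbf{22} (2013), 132--156.

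\bibitem[MO]{MO} G. Martin and K. O'Bryant, \emph{Many sets have more sums than differences}, in Additive Combinatorics, CRM Proc. Lecture Notes 43, Amer. Math. Soc., 2007, 287--305.

\bibitem[Mc]{Mc} C. McDiarmid, \emph{On the method of bounded differences}, in Surveys in Combinatorics 1989, London Math. Soc. Lecture Note Ser. 141, Cambridge Univ. Press, 1989, 148--188.

\bibitem[OEIS]{OEIS} \emph{The On-Line Encyclopedia of Integer Sequences}, sequence A067247.

\bibitem[Sa]{Sa} A. A. Sapozhenko, \emph{The Cameron--Erd\H{o}s conjecture}, Discrete Math. \textbf{308} (2008), 4361--4369.

\bibitem[Ve]{Ve} J. Verstra\"ete, \emph{On the number of sets of cycle lengths}, Combinatorica \textbf{24} (2004), 719--730.

\bibitem[Zh]{Zh} Y. Zhao, \emph{Sets characterized by missing sums and differences}, J. Number Theory \textbf{131} (2011), 2107--2134.

\end{thebibliography}

\end{document}
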